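\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amssymb}
\newcommand{\Ps}{P_\mathrm{success}}
\newcommand{\Pf}{P_\mathrm{fail}}

\begin{document}

\begin{frontmatter}

\title{Exact teleportation of coherent-state qudits with optimal failure exponent by means of adaptive linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superpositions of $N$ coherent states on a circle encode a qudit in one optical mode, and a shared generalized quasi-Bell state allows this qudit to be teleported. With $\mu$ photons per component, the known linear-optical Bell measurement fails with a probability of about $2e^{-2D/N}$, where $D=2\mu\sin^2(\pi/N)$. It therefore needs of the order of $N^3$ photons, and it leaves a non-unitary error in the output. We replace it by a linear-optical measurement with feed-forward, in which a locally prepared cat state serves as a phase reference. Followed by a filter at the receiver, this measurement teleports every state of the qudit with unit fidelity and a failure probability below $73e^{-D}$, for all $N\ge3$ and all amplitudes. If the receiver also uses only linear optics, photon counters and cat states, the bound is $68Ne^{-D}$. The exponent is thus multiplied by $N/2$, and we prove that no protocol using the same shared state can guarantee a larger one. Without the reference, the optimal exponent for linear optics is $D/[1+\cos(\pi/N)]$, which we also attain. The required photon number is reduced to the order of $N^2$, and this order is shown to be necessary.
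\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Superpositions of two coherent states of opposite phase are the best known optical version of the ``Schr\"odinger cat'' \cite{Dodonov74}, and are produced in traveling fields \cite{Ourjoumtsev06} as well as in microwave cavities \cite{Vlastakis13}. Divided on a beam-splitter, they give quasi-Bell states, with which a coherent-state qubit can be teleported by one more beam-splitter and two photon counters \cite{vanEnk01,Jeong01}. This Bell measurement fails with a probability of the order of the overlap of the two coherent states, and it underlies coherent-state quantum computation \cite{Ralph03}.

A superposition of $N$ coherent states equally spaced on a circle can carry a qudit \cite{Kim15,Horoshko16}, or a qubit protected against photon loss \cite{Mirrahimi14}. Optical methods for generating such states have been proposed recently \cite{Boon26,Kiryu26}. For the encoded qubits several linear-optical Bell measurements are known \cite{Su22,Hastrup22,Oe26}. They address a two-dimensional subspace and become perfect in the limit of large amplitude.

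Teleportation of the whole qudit was considered by van Enk \cite{vanEnk03}, who used a fixed interferometer with $N$ detectors and found that the final correction is not unitary. Horoshko, Patera and Kolobov \cite{Horoshko19} combined this interferometer with a generalized quasi-Bell state (GQBS). They concluded that the teleportation then has unit fidelity and is practically deterministic above $N^2$ photons per component. An interferometer of the same type has recently been applied to qutrits \cite{Kiryu26}. As explained in Sec.~\ref{sec:tele}, both conclusions of Ref.~\cite{Horoshko19} need revision: the output contains an error that depends on the total photon count, and the threshold grows as $N^3$.

This Bell measurement is closely related to unambiguous discrimination of symmetric coherent states, where feed-forward is known to help \cite{vanEnk02,Izumi21}. In Ref.~\cite{vanEnk02} the signal is divided into weak copies and the candidate phases are excluded one after another. That receiver was shown to be optimal at small amplitudes and was evaluated in closed form for $N\le4$. It cannot be used for teleportation as it stands, because it compares the signal with a field of known phase and so measures the qudit \cite{vanEnk03}.

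In this work we adapt the idea of successive exclusion to a relative phase, and find an order of exclusions whose failure probability can be bounded uniformly in $N$ and in the amplitude. This leads to exact teleportation with a failure probability of the order of the overlap of two neighboring coherent states, as for $N=2$, whereas the fixed interferometer gives this overlap to the power $2/N$. The main results are the bounds (\ref{main}) and (\ref{main2}), and the limits (\ref{limit1}), (\ref{limit2}) and (\ref{limit3}), which show in what sense they are optimal. As in Refs.~\cite{vanEnk03,Horoshko19}, the optics is assumed lossless and the detectors ideal.

\section{Circular states and generalized quasi-Bell states}\label{sec:states}

We fix $N\ge3$ and write $\phi=\pi/N$, $\omega=e^{-2i\phi}$ and $s_m=\sin^2m\phi$. State labels and congruences are taken modulo $N$. A circular state is a normalized superposition
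\begin{equation}\label{psi}
|\psi\rangle=\sum_{l=0}^{N-1}Q_l|\alpha_l\rangle,\qquad \alpha_l=\sqrt\mu\,\omega^l .
\end{equation}
The overlaps $h(m)=\langle\alpha_0|\alpha_m\rangle=e^{\mu(\omega^m-1)}$ have the moduli $e^{-2\mu s_m}$. For neighboring states the modulus is $e^{-D}$, where
\begin{equation}\label{D}
D=2\mu\sin^2(\pi/N).
\end{equation}

Let $\Pi_\mu(n)=e^{-\mu}\mu^n/n!$ be the Poisson distribution, and let
\begin{equation}\label{g}
\tilde g_\mu(k)=\sum_{n\equiv k}\Pi_\mu(n)=\frac1N\sum_{m=0}^{N-1}\omega^{-mk}h(m).
\end{equation}
Then $|\alpha_m\rangle=\sum_k\sqrt{\tilde g_\mu(k)}\,\omega^{mk}|\mathrm c_k\rangle$, where the rotationally-invariant circular states (RICS) $|\mathrm c_k\rangle$ are orthonormal and contain only photon numbers $n\equiv k$ \cite{Horoshko16,Horoshko19}. From Eq.~(\ref{g}) we obtain
\begin{equation}\label{delta}
|N\tilde g_\mu(k)-1|\le\delta_\mu,\qquad
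\delta_\mu=\sum_{m=1}^{N-1}e^{-2\mu s_m}\le\frac{2}{e^D-1}.
\end{equation}
The last inequality uses $s_m\ge ms_1$ for $1\le m\le N/2$. For $m=2$ this reads $4\cos^2\phi\ge2$, and for $m\ge3$ it follows from $s_m\ge(2m/N)^2\ge m\phi^2$.

We need two operators on the space of circular states, the phase shift $U=\omega^{a^\dagger a}$ and $Z=a/\sqrt\mu$, where $a$ is the annihilation operator:
\begin{equation}\label{UZ}
U|\alpha_m\rangle=|\alpha_{m+1}\rangle,\qquad
Z|\alpha_m\rangle=\omega^m|\alpha_m\rangle,\qquad
Z^n|\mathrm c_k\rangle=\sqrt{\frac{\tilde g_\mu(k-n)}{\tilde g_\mu(k)}}\,|\mathrm c_{k-n}\rangle .
\end{equation}
On this space $Z^N=\mathbb I$, but $Z$ is in general not unitary. For any integer $n$ we have
\begin{equation}\label{tau}
\|Z^n\|^2\le\frac1\tau,\qquad \tau=\frac{\min_k\tilde g_\mu(k)}{\max_k\tilde g_\mu(k)}\ge1-2\delta_\mu .
\end{equation}
In particular $1-\tau\le5e^{-D}$. This follows from Eq.~(\ref{delta}) if $e^D\ge5$ and is trivial otherwise.

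A GQBS is obtained by dividing a RICS of parameter $2\mu$ on a balanced beam-splitter and shifting the phase of one output \cite{Horoshko19}:
\begin{equation}\label{GQBS}
|\Phi_{qp}\rangle_{AB}=\frac1{N\sqrt{\tilde g_{2\mu}(q)}}\sum_{m=0}^{N-1}\omega^{-qm}|\alpha_m\rangle_A|\alpha_{m+p}\rangle_B .
\end{equation}
The reduced state of mode $A$ is $\sum_k\lambda_k|\mathrm c_k\rangle\langle\mathrm c_k|$, with the Schmidt coefficients $\lambda_k=\tilde g_\mu(k)\tilde g_\mu(q-k)/\tilde g_{2\mu}(q)$. Unless stated otherwise, the shared state is $|\Phi_{00}\rangle$, as in Ref.~\cite{Horoshko19}. We denote its normalization factor by $\mathcal N_\mu=1/[N\sqrt{\tilde g_{2\mu}(0)}]$.

\section{Teleportation of circular states with feed-forward}\label{sec:tele}

Alice holds the state (\ref{psi}) in mode $C$ and shares $|\Phi_{00}\rangle_{AB}$ with Bob. She sends $C$ and $A$ through a passive network with additional vacuum inputs and counts all photons. Later parts of the network may depend on earlier counts. A complete record $x$ of the counts fixes all settings, and so corresponds to a vector $\langle x|$ with a definite total photon number $n$. Hence $\langle x|\alpha_l,\alpha_{l+j}\rangle=\omega^{ln}f_x(j)$, where $f_x(j)=\langle x|\alpha_0,\alpha_j\rangle$, and Bob's unnormalized state is
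\begin{equation}\label{cond}
|\psi_x\rangle=\mathcal N_\mu\sum_{l,j}Q_l\,\omega^{ln}f_x(j)|\alpha_{l+j}\rangle
=\mathcal N_\mu\sum_jf_x(j)\,U^jZ^n|\psi\rangle .
\end{equation}
Note that $|f_x(j)|^2$ is the probability of $x$ for two coherent states with the relative phase $\omega^j$. Alice accepts a record as conclusive when it has excluded all values of $j$ but one, so that $f_x$ vanishes at the others. For such a record
\begin{equation}\label{Pauli}
|\psi_x\rangle=A_x\,U^jZ^n|\psi\rangle,
\end{equation}
with a number $A_x$ independent of the input. We characterize the measurement by the weight $W=\sum|A_x|^2$ of the conclusive records.

The fixed interferometer of Refs.~\cite{vanEnk03,Horoshko19,Kiryu26} has $N$ outputs, and output $u$ receives on average $4\mu s_{j-u}/N$ photons. A record is conclusive if $N-1$ detectors click, which gives
\begin{equation}\label{Wfixed}
W_\mathrm{fixed}=\frac1{N\tilde g_{2\mu}(0)}\prod_{l=1}^{N-1}\left(1-e^{-4\mu s_l/N}\right).
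\end{equation}
This is the success probability found in Ref.~\cite{Horoshko19} for a coherent input. At large amplitude $1-W_\mathrm{fixed}\simeq2e^{-2D/N}$, and $2D/N\le4\pi^2\mu/N^3$. The threshold is therefore cubic in $N$, and at $\mu=N^2$ the weight tends to zero with growing $N$.

No fixed network acting on $C$ and $A$ identifies $j$ with a better exponent. Indeed, the value $u$ can be excluded only by a detector that receives nothing but the mode $(a_C-\omega^{-u}a_A)/\sqrt2$ and vacuum. Let $t_u$ be the total intensity transmission from this mode to such detectors. There are two input modes, so $\sum_ut_u\le2$. For $j=u+1$ these detectors are all silent with probability $e^{-t_uD}$, and by convexity the average of this probability over $u$ is at least $e^{-2D/N}$.

The second difficulty is the factor $Z^n$ in Eq.~(\ref{Pauli}). It appears in Ref.~\cite{vanEnk03} but is omitted in Ref.~\cite{Horoshko19}. If Bob only undoes the phase shift, the input $|\mathrm c_k\rangle$ is turned into $|\mathrm c_{k-n}\rangle$, which is orthogonal to it unless $n\equiv0$. The latter event has the probability $\lambda_{-k}$, so the fidelity tends to $1/N$ at large amplitude.

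We now construct an adaptive analyzer of the relative phase. We allow its second input to have $\nu\ge\mu$ photons per component. Up to a common phase, the two input amplitudes then form the vector $\mathbf a_j=(\sqrt\mu,\sqrt\nu\,\omega^j)^T$. The unit vectors $\mathbf w_u=(\sqrt\nu,-\sqrt\mu\,\omega^u)^T/\sqrt{\mu+\nu}$ satisfy
\begin{equation}\label{w}
|\mathbf w_u^\dagger\mathbf a_j|^2=Gs_{j-u},\qquad
\chi_r\equiv|\mathbf w_u^\dagger\mathbf w_{u+r}|=\sqrt{1-\frac{Gs_r}{\mu+\nu}},\qquad
G=\frac{4\mu\nu}{\mu+\nu}.
\end{equation}
Thus a click in an output with amplitude proportional to $\mathbf w_u^\dagger\mathbf a_j$ excludes $j=u$. Outputs with the amplitudes $\mathbf y_i^\dagger\mathbf a_j$ can be realized whenever $\sum_i\mathbf y_i\mathbf y_i^\dagger\le\mathbb I$. In that case the rows $\mathbf y_i^\dagger$ can be completed to an isometry, and hence to a unitary multiport with vacuum in the other inputs \cite{Reck94}. We use two settings. Each needs at most one additional output, whose photons are counted too.

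The opening setting has $\mathbf y_u=\sqrt{(\mu+\nu)/(N\nu)}\,\mathbf w_u$ for all $u$. Here $\sum_u\mathbf y_u\mathbf y_u^\dagger=\mathrm{diag}(1,\mu/\nu)$, so the excluding detectors together receive the intensity $2\mu$ for every $j$. The pair setting $(u,u+r)$ has the two vectors $\mathbf w_u/\sqrt{1+\chi_r}$ and $\mathbf w_{u+r}/\sqrt{1+\chi_r}$. It is admissible because $\mathbf w_u\mathbf w_u^\dagger+\mathbf w_{u+r}\mathbf w_{u+r}^\dagger$ has the eigenvalues $1\pm\chi_r$. On a single photon it performs the Ivanovic--Dieks--Peres measurement \cite{IDP}. The analyzer works as follows.

\textit{Each input mode is divided into $M$ equal slices, and the $M$ pairs of slices are measured one after another. The opening setting is used until some value of $j$ is excluded. The remaining candidates form an arc $u,u+1,\ldots,u+r$ with $r=N-2$. The pair setting for the two ends of the arc is then used until one end is excluded, which reduces $r$ by one, and this is repeated. If several values are excluded in one slice, only one of them is removed, by any fixed rule. When $r=0$, the result is conclusive, and the photons in the remaining slices are simply counted. If the slices run out earlier, the analyzer fails.}

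In the \emph{direct protocol} Alice applies the analyzer, with $\nu=\mu$, to $C$ and $A$. Equation~(\ref{Pauli}) then holds with $A_x=\mathcal N_\mu f_x(j)$.

In the \emph{assisted protocol} she first divides a bright RICS of her own to obtain the local GQBS $\mathcal N_\nu\sum_k|\beta_k\rangle_R|\beta_k\rangle_S$, where $\beta_k=\sqrt\nu\,\omega^k$. She applies one analyzer to $C$ and $R$, and another to $A$ and $S$. The bright state acts as a local oscillator whose own phase is never revealed. For the component $|\alpha_l\rangle_C|\alpha_m\rangle_A|\beta_k\rangle_R|\beta_k\rangle_S$, the two records have the amplitude $\omega^{ln_1+mn_2}f_{x_1}(k-l)f_{x_2}(k-m)$, where now $f_x(j)=\langle x|\alpha_0,\beta_j\rangle$. Conclusive results $j_1$ and $j_2$ force $k=l+j_1$ and $m=l+j_1-j_2$. Therefore Eq.~(\ref{Pauli}) holds again, with
\begin{equation}\label{assisted}
j=j_1-j_2,\qquad n=n_1+n_2,\qquad |A_x|=\mathcal N_\mu\mathcal N_\nu|f_{x_1}(j_1)f_{x_2}(j_2)|.
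\end{equation}
No additional entanglement is shared with Bob. Local ancillas are known to improve Bell measurements of single photons too \cite{Grice11}.

In both protocols Alice communicates $j$ and $n$ modulo $N$, and Bob applies the phase shift $U^{-j}$. He can remove $Z^n$ in two ways. The first is a filter, as in probabilistic teleportation \cite{Li00}. By Eq.~(\ref{tau}) the operator $\sqrt\tau Z^{-n}$ is a contraction, so it is one outcome of a two-outcome measurement. This outcome restores $|\psi\rangle$ exactly, but the measurement is not a linear-optical one.

The second way extends the repeated teleportation used for qubits in Ref.~\cite{Ralph03}. Bob teleports his state again within his own laboratory, with locally prepared GQBS, and undoes the phase shift each time. He stops as soon as the sum of all photon counts, Alice's included, is divisible by $N$. Since $Z^N=\mathbb I$, he then has exactly $|\psi\rangle$. An inconclusive result in any round is a failure.

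\section{Probability of success}\label{sec:prob}

We first bound the probability $\epsilon_j$ that the analyzer fails on coherent inputs $\mathbf a_j$, and then pass to the teleportation of an arbitrary circular state.

The measurement consists of $N-1$ stages: the opening, and the arcs with $r=N-2,\ldots,1$. For coherent inputs the slices are independent and the counts are Poissonian. If the excluding detectors receive the intensity $\Gamma/M$ per slice, a stage lasts more than $k$ slices with probability $e^{-\Gamma k/M}$. The true value is never excluded, so on an arc $j=u+i$ with $0\le i\le r$, and
\begin{equation}\label{Gamma}
\Gamma=\frac{G(s_i+s_{r-i})}{1+\chi_r},\qquad s_i+s_{r-i}=1-\cos r\phi\,\cos(r-2i)\phi .
\end{equation}
At the last stage, $r=1$, the rate $\Gamma$ is equal to
\begin{equation}\label{kappa}
\kappa=\frac{Gs_1}{1+\chi_1},\qquad \frac{\nu}{\mu+\nu}\,D\le\kappa\le D ,
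\end{equation}
where we have used $2\nu/(\mu+\nu)\le1+\chi_1\le2$. For $\nu=\mu$ it takes the value
\begin{equation}\label{kappa0}
\kappa_0=2\mu(1-\cos\phi)=\frac{D}{1+\cos\phi}.
\end{equation}

All earlier stages are faster, with $\Gamma\ge\rho\kappa$ and $\rho>1$. At the opening $\Gamma=2\mu=D/s_1$. On the arcs we use $\chi_r\le\chi_1$, together with $\cos(r-2i)\phi\le1$ if $r\le N/2$ and $\cos(r-2i)\phi\ge\cos r\phi$ if $r>N/2$. Writing $\sigma_r=\sin(r\phi/2)$, we can take
\begin{equation}\label{rho}
\rho=\begin{cases}
1/s_1 & \text{at the opening},\\
s_{N-r}/s_1 & \text{for } N/2<r\le N-2,\\
2\sigma_r^2/\sigma_2^2 & \text{for } 2\le r\le N/2 .
\end{cases}
\end{equation}
These values hold for every $j$ and every previous history.

Imagine an unlimited supply of slices, and let $K$ be the number used in one of these $N-2$ stages. Conditioned on the history, $\kappa(K-1)/M$ exceeds $y\ge0$ with probability at most $e^{-\rho y}$. The conditional mean of $e^{\kappa K/M}$ is therefore at most $e^{\kappa/M}/(1-1/\rho)$. Let $K_\mathrm{tot}$ be the number of slices used in all these stages. The analyzer fails if the last stage needs more than $M-K_\mathrm{tot}$ slices. This has the probability at most $e^{-\kappa(M-K_\mathrm{tot})/M}$, a bound that is trivially valid also for $K_\mathrm{tot}>M$. Averaging stage by stage, we obtain
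\begin{equation}\label{eps1}
\epsilon_j\le C_N\exp\left[-\kappa\left(1-\frac{N-2}{M}\right)\right],\qquad
\frac1{C_N}=\prod\left(1-\frac1\rho\right),
\end{equation}
where the product runs over the stages listed in Eq.~(\ref{rho}).

It is essential that $C_N$ remains bounded as $N$ grows. The opening contributes $\cos^2\phi$ to the product. For the long arcs we put $t=N-r$ and $L'=\lceil N/2\rceil-1$, and the product telescopes:
\begin{equation}
\prod_{t=2}^{L'}\left(1-\frac{s_1}{s_t}\right)
=\prod_{t=2}^{L'}\frac{\sin(t-1)\phi\,\sin(t+1)\phi}{\sin^2t\phi}
=\frac{\sin\phi\,\sin(L'+1)\phi}{\sin2\phi\,\sin L'\phi}\ge\frac1{2\cos\phi}.
\end{equation}
The arc $r=2$, if present, contributes $1/2$. For $N\ge6$ there remain the arcs $3\le r\le L=\lfloor N/2\rfloor$. Using $(1-y/2)^2\ge1-y$, we find
\begin{equation}
\prod_{r=3}^{L}\left(1-\frac{\sigma_2^2}{2\sigma_r^2}\right)^2
\ge\prod_{r=3}^{L}\frac{\sigma_{r-2}\sigma_{r+2}}{\sigma_r^2}
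=\frac{\sigma_1\sigma_2}{\sigma_3\sigma_4}\,\frac{\sigma_{L+1}\sigma_{L+2}}{\sigma_{L-1}\sigma_L}\ge\frac16 ,
\end{equation}
because $\sigma_3\le3\sigma_1$, $\sigma_4\le2\sigma_2$, and $\sigma_r$ increases up to $r=N$. Thus $C_N\le4/\cos\phi\le8$ for $N\le5$, and $C_N\le4\sqrt6/\cos\phi\le8\sqrt2$ for $N\ge6$.

By Eq.~(\ref{eps1}), $M=10N$ slices already give nine tenths of the exponent. We take $M\ge20N\kappa$. Since $8\sqrt2\,e^{1/20}<12$, we then have for all $N$, $j$ and $\nu\ge\mu$
\begin{equation}\label{eps}
\epsilon_j\le12e^{-\kappa}.
\end{equation}
For even $N$ the opening can be replaced by the pair setting $(0,N/2)$, which also has $\Gamma=2\mu$. Three detectors per analyzer are then sufficient.

Now we turn to an arbitrary input. In the direct protocol $W=\mathcal N_\mu^2\sum_j(1-\epsilon_j)$, and Eq.~(\ref{delta}) gives $1-W\le12e^{-\kappa}+\delta_{2\mu}$. In the assisted protocol $W$ is a product of two such expressions, by Eq.~(\ref{assisted}), and $\delta_{2\nu}\le\delta_{2\mu}$, so the bound is doubled. We may assume $e^\kappa\ge5$, since otherwise the bounds below are trivial. Then $\delta_{2\mu}\le2/(e^{2\kappa}-1)\le e^{-\kappa}/2$. For the reference we choose $\nu=\mu\max(1,D)$, which gives $\kappa\ge D-1$ by Eq.~(\ref{kappa}). Since $25e<68$, we obtain
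\begin{equation}\label{W}
1-W\le13e^{-\kappa_0}\quad\text{(direct)},\qquad 1-W\le68e^{-D}\quad\text{(assisted)}.
\end{equation}

If Bob uses the filter, a conclusive record leads to the final vector $\sqrt\tau A_x|\psi\rangle$, so $\Ps=\tau W$. With $1-\tau\le5e^{-D}$ we arrive at the main result. \emph{For all $N\ge3$ and $\mu>0$, every circular state is teleported with unit fidelity, and the failure probability $\Pf=1-\Ps$ is independent of the state and satisfies}
\begin{equation}\label{main}
\Pf\le18e^{-\kappa_0}\quad\text{(direct)},\qquad \Pf\le73e^{-D}\quad\text{(assisted)}.
\end{equation}

If Bob repeats the teleportation instead, a sequence of conclusive records $x_1,\ldots,x_t$ has the probability $\prod_i|A_{x_i}|^2\,\|Z^{n_1+\cdots+n_t}|\psi\rangle\|^2$. The norm is equal to one when he stops. Let $W_k$ be the part of $W$ that comes from records with $n\equiv k$. Consider the random walk on the integers modulo $N$ that starts at zero and makes the step $k$ with probability $W_k/W$, and let $T$ be its first return time. Summing over all successful sequences gives $\Ps=\langle W^T\rangle$, which shows in particular that $W\le1$.

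The walk is irreducible on the subgroup generated by its steps, and its stationary distribution there is uniform. By Kac's formula \cite{Kac47} the mean return time is the inverse of the stationary probability, so $\langle T\rangle\le N$. Jensen's inequality now gives $\Ps\ge W^N\ge1-N(1-W)$. Hence, \emph{with only linear optics, photon counting, feed-forward and RICS at both stations, the teleportation has unit fidelity and}
\begin{equation}\label{main2}
\Pf\le13Ne^{-\kappa_0}\quad\text{(direct)},\qquad \Pf\le68Ne^{-D}\quad\text{(assisted)}.
\end{equation}
By Eq.~(\ref{tau}), round $t+1$ takes place with probability at most $\Pr(T>t)/\tau$. The mean number of rounds is therefore at most $N/\tau$, and only the first round uses a shared state.

\begin{table}[t]
\centering
\begin{tabular}{rcccc}
\hline
$N$ & $1-W_\mathrm{fixed}$ & direct, filter & assisted, filter & assisted, repetition\\
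\hline
8 & 0.018 & $1.1\times10^{-3}$ & $5.3\times10^{-7}$ & $4.0\times10^{-6}$\\
16 & 0.17 & $9.7\times10^{-4}$ & $2.6\times10^{-7}$ & $3.8\times10^{-6}$\\
32 & 0.51 & $9.4\times10^{-4}$ & $2.1\times10^{-7}$ & $6.3\times10^{-6}$\\
64 & 0.82 & $9.4\times10^{-4}$ & $2.0\times10^{-7}$ & $1.2\times10^{-5}$\\
\hline
\end{tabular}
\caption{\label{tab}Failure probabilities at $\mu=N^2$. The second column is obtained from Eq.~(\ref{Wfixed}) and does not include the removal of $Z^n$. The other columns are the upper bounds (\ref{main}) and (\ref{main2}) for exact teleportation. The reference has $\nu<20\mu$.}
\end{table}

Let us compare these results with the earlier protocols. Relative to the exponent $2D/N$ of Refs.~\cite{vanEnk03,Horoshko19}, the direct protocol gains the factor $N/(2+2\cos\phi)$ and the assisted protocol the factor $N/2$. For $\mu\ge N^2$ we have $\kappa_0\ge4N^2\sin^2(\pi/2N)\ge9$, so the direct protocol with the filter has $\Ps>0.997$ for every $N$ (see Table~\ref{tab}). For qutrits, Ref.~\cite{Kiryu26} finds an inconclusive probability of about $2e^{-\mu}$. The direct protocol has the same exponent in this case, and the assisted protocol raises it to $3\mu/2$. Unlike the measurements of Refs.~\cite{Su22,Hastrup22,Oe26}, ours transfers all $N$ levels. Unlike teleportation with a two-mode squeezed state \cite{Braunstein98}, it has exactly unit fidelity at finite energy, at the price of a small heralded failure probability.

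\section{Limits on the probability of success}\label{sec:limits}

We call a protocol exact if, whenever it announces success, the output coincides with the input for every circular state. Each Kraus operator of a successful outcome then has all circular states as eigenvectors and is a multiple of the identity. In particular, the probability of this outcome does not depend on the input. We will also use the following inequality, valid for any probability distribution $z_0,\ldots,z_{N-1}$ and any integer $t\not\equiv0$:
\begin{equation}\label{fourier}
1-N\min_kz_k=\sum_k\Big(z_k-\min_{k'}z_{k'}\Big)\ge\Big|\sum_kz_k\omega^{tk}\Big| .
\end{equation}

First we allow arbitrary local operations, local ancillas and classical communication. If Alice teleports one half of a maximally entangled pair of qudits, an exact protocol converts the GQBS into such a pair with probability $\Ps$. For a pure state of Schmidt rank $N$, the probability of this conversion is at most $N\min_k\lambda_k$ \cite{Vidal99}. Therefore $\Pf\ge|\sum_k\lambda_k\omega^{tk}|$.

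For $t=1$ and the state $|\Phi_{00}\rangle$, this sum is the mean value of $U$ in mode $A$, which equals $\sum_mh(m)h(m+1)/\sum_mh(m)^2$. The terms $m=0$ and $m=-1$ of the numerator give $2\,\mathrm{Re}\,h(1)$. By the Cauchy--Schwarz inequality, the other terms contribute at most $\delta_{2\mu}$ in modulus. Thus every exact protocol satisfies
\begin{equation}\label{limit1}
\Pf\ge\frac{2e^{-D}|\cos(\mu\sin2\phi)|-\delta_{2\mu}}{1+\delta_{2\mu}},\qquad \delta_{2\mu}\le\frac2{e^{2D}-1}.
\end{equation}
On two thirds of each period in $\mu$, the modulus of the cosine is at least $1/2$. There $\Pf\ge e^{-D}/2$ as soon as $e^D\ge5$, and the assisted protocol with the filter is optimal up to a factor independent of $N$ and $\mu$. In particular, no bound $\Pf\le\mathrm{const}\cdot e^{-\theta D}$ with $\theta>1$ can hold for all amplitudes, whatever operations are used.

Equation~(\ref{limit1}) says nothing near the zeros of the cosine, or about the other GQBS. A weaker limit without these exceptions follows from $t=2$. The GQBS arises from binomial splitting of a state with photon numbers $n\equiv q$, distributed with some probabilities $\zeta_n$. Hence $\lambda_k=\sum_n\zeta_nB_n(k)$, where
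\begin{equation}\label{B}
B_n(k)=2^{-n}\sum_{i\equiv k}\binom ni,\qquad \sum_kB_n(k)\,\omega^{tk}=\left(\frac{1+\omega^t}2\right)^n .
\end{equation}
It follows that $\sum_k\lambda_k\omega^{2k}=\omega^q\sum_n\zeta_n\cos^n2\phi$. For $N\ge5$ the cosine is positive, and Jensen's inequality gives, for every $|\Phi_{qp}\rangle$ and every amplitude,
\begin{equation}\label{limit2}
\Pf\ge\left[\cos(2\pi/N)\right]^{\bar n}.
\end{equation}
Here $\bar n=2\mu\,\tilde g_{2\mu}(q-1)/\tilde g_{2\mu}(q)$ is the mean photon number of the shared state, which is close to $2\mu$ when $\delta_{2\mu}$ is small.

At large $N$, a failure probability $\eta$ therefore requires $\bar n\gtrsim N^2\ln(1/\eta)/(2\pi^2)$. By Eq.~(\ref{main}), $2\mu\simeq2N^2\ln(18/\eta)/\pi^2$ is sufficient for the direct protocol and $2\mu\simeq N^2\ln(73/\eta)/\pi^2$ for the assisted one. The quadratic scaling is thus optimal. The fixed interferometer needs $2\mu\simeq N^3\ln(2/\eta)/(2\pi^2)$ at small $\eta$.

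Finally, let Alice use passive optics and photon counting without auxiliary light, with any feed-forward, while Bob remains unrestricted. We may assume that she counts all her photons, because she can ignore any of the results. The probability of succeeding with the total count $n$ does not depend on the input. It is therefore at most $\min_kp(n|k)$, where $p(n|k)$ is the probability of this count for the input $|\mathrm c_k\rangle$.

Mode $C$ contains $i\equiv k$ photons with probability $\Pi_\mu(i)/\tilde g_\mu(k)$. Mode $A$ independently contains $i'$ photons with probability $\Pi_\mu(i')\tilde g_\mu(-i')/\tilde g_{2\mu}(0)$. The convolution of these distributions is
\begin{equation}
p(n|k)=\Pi_{2\mu}(n)B_n(k)\frac{\tilde g_\mu(k-n)}{\tilde g_\mu(k)\,\tilde g_{2\mu}(0)}\le\frac{\Pi_{2\mu}(n)B_n(k)}{\tau\,\tilde g_{2\mu}(0)} .
\end{equation}
Equations~(\ref{fourier}) and (\ref{B}) with $t=1$ give $N\min_kB_n(k)\le1-\cos^n\phi$. Summing over $n$, we get $\tau N\tilde g_{2\mu}(0)\Ps\le1-e^{-\kappa_0}$, and with Eqs.~(\ref{delta}) and (\ref{tau}),
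\begin{equation}\label{limit3}
\Pf\ge e^{-\kappa_0}-2\delta_\mu-\delta_{2\mu}.
\end{equation}
Since $D\ge3\kappa_0/2$, the subtracted terms are at most of the order of $e^{-3\kappa_0/2}$ at large $\kappa_0$, uniformly in $N$. The direct protocol with the filter is thus optimal in this class up to a constant factor, and a passive analyzer cannot reach the exponent $D$ without auxiliary light.

\section{Teleportation without feed-forward}\label{sec:static}

Feed-forward brings Bob's state to the form (\ref{Pauli}), which he can correct by linear optics. If he can apply an arbitrary filter, the exponent $\kappa_0$ is attainable even with the fixed interferometer, provided that the inconclusive records are kept.

By Eqs.~(\ref{UZ}) and (\ref{cond}), any record $x$ acts on the input by an operator $E_x$ that maps $|\mathrm c_k\rangle$ to $|\mathrm c_{k-n}\rangle$ with the coefficient $\mathcal N_\mu[\tilde g_\mu(k-n)/\tilde g_\mu(k)]^{1/2}\sum_jf_x(j)\omega^{j(k-n)}$. Let $d_x$ be the smallest modulus of these coefficients. If $d_x>0$, Bob applies the contraction $d_xE_x^{-1}$ and obtains $d_x|\psi\rangle$. The teleportation is exact, with
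\begin{equation}
\Ps=\sum_xd_x^2\ge\tau\mathcal N_\mu^2\sum_x\Big[\sum_j|f_x(j)|^2-\sum_{j\ne j'}|f_x(j)f_x(j')|\Big].
\end{equation}
The counts are Poissonian with the means $4\mu s_{j-u}/N$, so $\sum_x|f_x(j)f_x(j+r)|=e^{-2\mu(1-b_r)}$, where for $0<r<N$
\begin{equation}
b_r=\frac2N\sum_{u=0}^{N-1}|\sin u\phi\,\sin(u-r)\phi|
=\left(1-\frac{2r}N\right)\cos r\phi+\frac2N\cot\phi\,\sin r\phi .
\end{equation}
The sum is evaluated by writing $2\sin u\phi\,\sin(u-r)\phi=\cos r\phi-\cos(2u-r)\phi$, which is negative only for $0<u<r$. We obtain
\begin{equation}\label{static}
\Ps\ge\frac{\tau}{N\tilde g_{2\mu}(0)}\left[1-\sum_{r=1}^{N-1}e^{-2\mu(1-b_r)}\right].
\end{equation}
Here $b_1=\cos\phi$ and $b_r=b_{N-r}$. Moreover, $b_r$ decreases strictly for $0<r<N/2$, since its derivative in $r$ is $-(2/N)(1-\phi\cot\phi)\cos r\phi-(1-2r/N)\phi\sin r\phi$. At fixed $N$ and large amplitude, Eq.~(\ref{static}) therefore gives $\Pf\le[2+o(1)]e^{-\kappa_0}$, which is asymptotically within a factor of two of the limit (\ref{limit3}). The price is a nonlinear operation at Bob's side that depends on the whole record.

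\section{Conclusion}

We have shown that a qudit encoded in $N$ coherent states on a circle can be teleported through one GQBS with unit fidelity and with a failure probability of the order of the overlap of two neighboring components. The Bell measurement uses linear optics, photon counting, feed-forward and one local cat state. Its exponent is $N/2$ times that of the known interferometer, and no protocol based on $|\Phi_{00}\rangle$ can guarantee a larger one. We have also found and attained the optimal exponent for passive optics without auxiliary light. In both cases the photon number of the shared state is reduced from the order of $N^3$ to the optimal order of $N^2$. The final correction can be made by linear optics as well, at the cost of about $N$ local rounds and a factor $N$ in the failure bound.

The numerical constants in our bounds are not optimized, and a better performance is not excluded near the zeros of the cosine in Eq.~(\ref{limit1}) or with other GQBS, within the limit (\ref{limit2}). We have not treated losses. As in the earlier qudit protocols, an undetected photon produces an unheralded error $Z$, so the mean number of lost photons must be small. This requirement is more severe for the assisted protocol and for repeated teleportation. Extending the adaptive analyzer to loss-protected cat codes is a natural next step.

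\end{document}
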